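\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fx}{\mathfrak x}
\newcommand{\N}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Duke's Theorem for long geodesics and their subcollections}
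\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the closed geodesics of discriminant $d$ on the modular surface, and assume that the regulator is at least $d^{\eps}$. We show that almost every one of these geodesics equidistributes by itself in almost all balls, down to the optimal radius. It follows that the effective theorem of Aka and Einsiedler on subcollections holds with $\exp(c\eps\log d/\log\log d)$ in place of $\log d$. We also show that the geodesics lying in a given compact set form a power-saving proportion, with an exponent independent of the set.
\end{abstract}

\maketitle

\section{Introduction}

Duke's Theorem \cite{Duke} says that the closed geodesics of discriminant $d$, taken together, equidistribute in $X={\rm SL}_2(\bZ)\backslash{\rm SL}_2(\bR)$ as $d\to\infty$. Aka and Einsiedler \cite{AE} proved an effective version for arbitrary large subcollections. They asked whether smaller subcollections can be allowed when the individual geodesics are long. This paper is about that question.

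Let $d>0$ be a non-square discriminant, not necessarily fundamental. Let $\cO=\cO_d$ be the order of discriminant $d$ in $K=\bQ(\sqrt d)$ and let $\chi_d$ be the Kronecker symbol. Let $\cG_d$ be the set of closed orbits of the geodesic flow attached to the primitive forms of discriminant $d$. We use the following classical facts (see \cite[\S2]{ELMV}).

\begin{fact}\label{fact}
\begin{enumerate}
\item $\cG_d$ is in bijection with the narrow class group $\Pic^+(\cO)$. We denote its cardinality by $h$.
\item Every $\phi\in\cG_d$ has length $L=2\log\eps_+$, where $\eps_+>1$ generates the group $E$ of totally positive units. Thus $L$ equals $2\Reg(\cO)$ or $4\Reg(\cO)$.
\item $hL=2\sqrt d\,L(1,\chi_d)$.
\end{enumerate}
\end{fact}

We identify $\cG_d$ with $\Pic^+(\cO)$. (With the ordinary class group, as in \cite{AE}, some orbits are merged in pairs; this changes only constants.) For a non-empty $I\subset\cG_d$ let $l(I)=|I|L$, let $\varphi(I)=l(\cG_d)/l(I)$, and let $\mu_I$ be the normalized arc-length measure on $I$. Let $\mu_X$ be the Haar probability measure. The theorem of \cite{AE} states that
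\[
|\mu_I(f)-\mu_X(f)|\ll_f\bigl(\varphi(I)/\log d\bigr)^{1/2}\qquad(f\in C_c^\infty(X)).
\]
Put
\[
\delta(d)=\exp\Bigl(-\frac{\log d}{\log\log d}\Bigr).
\]
Throughout, $0<\eps\le\frac12$, and $c>0$ is an absolute constant.

\begin{thm}\label{thm:sub}
Assume that $\Reg(\cO_d)\ge d^\eps$. For every $I\subset\cG_d$ and $f\in C_c^\infty(X)$ we have
\[
|\mu_I(f)-\mu_X(f)|\ll_{f,\eps}\bigl(\varphi(I)\,\delta(d)^{c\eps}\bigr)^{1/2}.
\]
\end{thm}

This comes from a variance estimate which holds at all scales. Let $G={\rm SL}_2(\bR)$, with Haar measure normalized by $\vol(X)=1$. Let $B_r\subset G$ be the set of elements moving $i\in\mathbb H$ by at most $r$, and let $\psi_r=1_{B_r}/\vol(B_r)$. For a bounded, compactly supported real function $\psi$ on $G$, define the function $\mu_I*\psi$ on $X$ by
\begin{equation}\label{eq:conv}
\int f\cdot(\mu_I*\psi)\,d\mu_X=\iint f(yg)\psi(g)\,dg\,d\mu_I(y),
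\end{equation}
and put $\Var(I,\psi)=\|\mu_I*\psi-\int\psi\|_{L^2(X)}^2$. The function $\mu_I*\psi_r$ descends to the modular surface. Its value at a point is the length of $I$ in the ball of radius $r$ around that point (measured in $\mathbb H$), divided by the expected length.

\begin{thm}\label{thm:var}
Let $I\subset\cG_d$, let $d^\eps/l(I)\le r\le1$, and let $|\psi|\le\psi_r$. Then
\[
\frac1h\sum_{\sigma\in\Pic^+(\cO)}\Var(\sigma I,\psi)\ll_\eps\delta(d)^{c\eps}.
\]
\end{thm}

Taking $|I|=1$ shows that almost every single geodesic of $\cG_d$ equidistributes in almost all balls of radius $r$, whenever $d^\eps/L\le r\le 1$. This range is optimal up to the factor $d^\eps$, because the $r$-neighbourhood of the geodesic has area $O(rL)$. Taking $I$ to be a subgroup gives the same conclusion for almost all cosets, with $l(I)$ in place of $L$. No algebraic structure of $I$ is needed.

Our last result treats subcollections which are smaller than $\cG_d$ by a fixed power of $d$. The \emph{height} of a point of $X$ is the imaginary part of its image in the standard fundamental domain.

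\begin{thm}\label{thm:low}
For $Y\ge1$ and $\eta>0$, the number of $\phi\in\cG_d$ all of whose points have height at most $Y$ is
\[
\ll_\eta h\,d^{\eta}\,\bigl(Y^2/L\bigr)^{1/8}.
\]
In particular, if $\Reg(\cO_d)\ge d^\eps$ and $d\to\infty$, then subcollections with $\varphi(I)\le d^{\eps/9}$ cannot stay in a fixed compact set.
\end{thm}

The last assertion is false without a hypothesis on the regulator. For every $a>0$, Bourgain and Kontorovich \cite{BK} construct subcollections with $\varphi(I)\le d^a$ which stay in a compact set.

To compare with earlier work, note first that the case $I=\cG_d$ of almost all balls, for squarefree fundamental $d$, is due to Humphries and Radziwi\l\l{} \cite{HR}; see also \cite{dF}. Subconvexity gives equidistribution of \emph{every} coset of a subgroup whose index is a sufficiently small power of $d$ \cite{Popa,HM,HY}. It does not reach geodesics of length $d^\eps$ for small $\eps$. The entropy argument of \cite{ELMV} gives equidistribution without a rate when $\varphi(I)=d^{o(1)}$, whatever the regulator. So the new content of Theorem \ref{thm:sub} is its rate. The strongest reading of the question in \cite{AE} asks for equidistribution when $\varphi(I)$ is a fixed power of $d$. We do not prove this. In that range we obtain only Theorem \ref{thm:low}.

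All three theorems use the zero-free half-plane $\Re s>\frac78$ established in the 2026 preprints \cite{OAI,Liu}, which we state as Theorem \ref{thm:qrh}. Any fixed zero-free half-plane would do, with other constants. The main estimate, Proposition \ref{prop:main}, does not depend on these preprints.

The proof of Theorem \ref{thm:var} lifts the geodesics to the cover of level $M$, where $M$ is a product of $\omega$ small split primes. We bound the $L^2$-norm of the smoothed lift from above, with a loss much smaller than $2^\omega$. The quantity we want occurs in this norm $2^\omega$ times, which gives the saving. The upper bound is a version of Linnik's basic lemma \cite{ELMV} that counts only pairs of points whose classes differ by an element of a prescribed set. This is where the length enters.

Several ingredients have precedents. Counting pairs with a prescribed shift through a shifted convolution sum goes back to Khayutin \cite{Kh}. A split prime is used for small-scale questions in \cite{EMV}, and Kim \cite{Kim} combines many split primes with a count of pairs to prove the mixing conjecture for CM points. Playing a counting bound against high multiplicity is the method of Sarnak and Xue \cite{SX}. The factorization used for Theorem \ref{thm:low} follows Matom\"aki and Radziwi\l\l{} \cite{MR}.

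We collect the tools in \S\ref{sec:prelim} and prove the upper bound in \S\ref{sec:linnik}. Theorems \ref{thm:sub} and \ref{thm:var} are proved in \S\ref{sec:proof}, and Theorem \ref{thm:low} in \S\ref{sec:low}.

\section{Preliminaries}\label{sec:prelim}

We may assume that $d$ is large. We write $A\lesssim B$ if $A\ll_\eta d^\eta B$ for every $\eta>0$. We denote by $\tau(n)$ the number of divisors of $|n|$, and by $\omega(M)$ the number of prime factors of $M$. Ideals are always invertible fractional $\cO$-ideals.

We view $X$ as the space of unimodular lattices of row vectors in $\bR^2$. The geodesic flow is right multiplication by $a_t={\rm diag}(e^{t/2},e^{-t/2})$. Embed $K$ in $\bR^2$ by $\iota(x)=(x,\bar x)$. The geodesic attached to the class of $\fx$ is the orbit of $\iota(\fx)$, rescaled to covolume one. The height of a lattice is the inverse square of the length of its shortest vector.

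\subsection{Hecke operators}

For squarefree $M$ let $X_M\cong\Gamma_0(M)\backslash G$ be the space of pairs $(\Lambda,\Lambda_1)$, where $\Lambda\in X$ and $\Lambda_1\subset\Lambda$ has index $M$. It covers $X$ with degree $D_M=\prod_{p\mid M}(p+1)$, and we give it the invariant probability measure. For $m\mid M$ the map
\[
\pi_m:X_M\to X,\qquad\pi_m(\Lambda,\Lambda_1)=m^{-1/2}(\Lambda_1+m\Lambda),
\]
is $G$-equivariant and preserves the measures.

\begin{lem}\label{lem:hecke}
If all prime factors of $M$ exceed $256$, then for $F\in L^2(X_M)$
\[
\sum_{m\mid M}\Bigl\|(\pi_m)_*F-\int F\Bigr\|^2\le(3/2)^{\omega(M)}\|F\|^2 .
\]
\end{lem}

\begin{proof}
Let $T_k$ be the operator averaging over rescaled sublattices of squarefree index $k$. On the functions of mean zero in $L^2(X)$ we have $\|T_p\|\le2p^{-1/4}$ (see \cite{COU}), so $\|T_k\|\le2^{-\omega(k)}$ for $k\mid M$. For $f_1,f_2$ of mean zero,
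\[
\langle f_1\circ\pi_m,f_2\circ\pi_{m'}\rangle=\langle T_kf_1,f_2\rangle,\qquad k=mm'/(m,m')^2 .
\]
For fixed $m$, the sum of $2^{-\omega(k)}$ over $m'\mid M$ is $(3/2)^{\omega(M)}$. Hence $\|\sum_mf_m\circ\pi_m\|^2\le(3/2)^{\omega(M)}\sum_m\|f_m\|^2$ for all $f_m$ of mean zero. The lemma is the dual inequality.
\end{proof}

\subsection{Split primes}

\begin{thm}[\cite{OAI} for Dirichlet characters, \cite{Liu} in general]\label{thm:qrh}
The $L$-function of a finite order Hecke character of a number field has no zero with $\Re s>\frac78$.
\end{thm}

By the explicit formula \cite[Ch.~5]{IK}, the Dirichlet case gives $\sum_{p\le x}\chi_d(p)\log p\ll x^{7/8}(\log dx)^2$. Taking $x=(\log d)^{20}$, we find
\begin{equation}\label{eq:split}
\#\{256<p\le(\log d)^{20}:\chi_d(p)=1\}\ge\log d .
\end{equation}
The absence of exceptional zeros gives $L(1,\chi_d)\gg(\log d)^{-2}$, where one logarithm accounts for the Euler factors at the conductor of $\cO$.

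A character $\chi$ of $\Pic^+(\cO)$ is a finite order Hecke character of $K$, and its $L$-function has conductor at most $d$. Summing over prime ideals coprime to $d$, we obtain in the same way
\begin{equation}\label{eq:pnt}
\theta_x(\chi):=\sum_{\N\fp\le x}\chi(\fp)\log\N\fp=x\cdot1_{\chi=1}+O\bigl(x^{7/8}(\log d)^2\bigr)\qquad(2\le x\le d).
\end{equation}

\subsection{Lattices attached to a set of classes}\label{sec:lattices}

Let $S\subset\Pic^+(\cO)$ be non-empty. Represent each of its classes by an ideal $\fs$, using $\cO$ for the trivial class. Let $\cL(S)$ be the family of lattices
\[
(\N\fs)^{-1/2}\iota(\fs)\,a_i,\qquad\fs\in S,\quad i\in\bZ\cap[0,L].
\]
Their number $J$ satisfies $l(S)\le J\le2l(S)$, and each has covolume $\sqrt d$. On each of them, $Q(v)=v_1v_2$ is a primitive integral form of discriminant $d$. If $v$ is the image of $z\in\fs$, then $Q(v)=\N z/\N\fs$.

Every non-zero class in $\fs/E$ has a representative whose image in one of these lattices lies in the cone
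\[
\mathcal C=\{v:e^{-1}\le|v_1/v_2|\le e\}.
\]
We fix such representatives. The integral ideal $z\fs^{-1}$ has norm $|Q(v)|$, and it determines $\fs\in S$ and $z\in\fs/E$ up to $O(1)$ choices.

Let $\lambda=\lambda(\Lambda)$ be the length of a shortest vector of $\Lambda\in\cL(S)$, so that $1\le\lambda\ll d^{1/4}$. Let $\Delta(m)$ be the largest integer whose square divides $(4m,d)$. For $0<w\ll1$ put
\[
\Omega_w=\{v\in\mathcal C:\min(|Q(v)|,|Q(v)+d|)\le wd\}.
\]

\begin{lem}\label{lem:lattices}
\begin{enumerate}
\item The number of integral ideals of norm $m\ll d$ is $\lesssim\Delta(m)$.
\item The number of $\Lambda\in\cL(S)$ with $\lambda\le Y$ is $\lesssim Y^2$, and $\sum_{\Lambda}\lambda^{-1}\lesssim J^{1/2}$.
\item For $\Lambda\in\cL(S)$ and $q\ge1$, the number of points of a coset of $q\Lambda$ in $\Omega_w$ is
\begin{equation}\label{eq:points}
\ll\frac{w\sqrt d}{q^2}+\frac{\sqrt{wd}}{q\lambda}+\frac\lambda q+1 .
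\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) An integral ideal is a positive integer times a primitive ideal. Primitive ideals of norm $m'$ correspond to solutions of $b^2\equiv d\pmod{4m'}$, and there are $\lesssim\Delta(m')$ of these.

(2) We may assume $1\le Y\ll d^{1/4}$. By (1) there are $\lesssim Y^2$ integral ideals of norm at most $Y^2$. A vector of length at most $Y$ gives such an ideal. It also satisfies $|\log|v_1/v_2||\le2\log Y$, because $|v_1v_2|\ge1$. So each ideal arises from $O(1+\log Y)$ lattices. For the second bound, sum dyadically over $\lambda\le J^{1/2}$ and bound the remaining terms trivially.

(3) The set $\Omega_w$ has diameter $O(\sqrt d)$ and area $O(wd)$. We claim that any line meets it in $O(1)$ intervals of total length $O(\sqrt{wd})$. This is clear for the part where $|Q|\le wd$, and also when $w>\frac12$. On the remaining part we have $|v_1|\asymp|v_2|\asymp\sqrt d$. There, along a line of unit speed, $Q$ has either second derivative $\gg1$ or first derivative $\gg\sqrt d$ in absolute value. The claim follows.

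The coset lies on lines parallel to a shortest vector. The points on a line are $q\lambda$ apart, and the lines are $q\sqrt d/\lambda$ apart, so $O(1+\lambda/q)$ lines meet $\Omega_w$. The length of the intersection is a semialgebraic function of the line, of bounded complexity, and so has $O(1)$ intervals of monotonicity. The sum of these lengths is therefore $\ll wd\cdot\lambda/(q\sqrt d)+\sqrt{wd}$. This gives \eqref{eq:points}.
\end{proof}

\section{Linnik's basic lemma for prescribed shifts}\label{sec:linnik}

Put $\kappa=\eps/20$. Let $1<M\le d^{\kappa/2}$ be squarefree, with $\chi_d(p)=1$ for all $p\mid M$, and fix an integral ideal $\fm$ of norm $M$. The geodesic of $\fx$ lifts to the orbit of the rescaled pair $(\iota(\fx),\iota(\fm\fx))$ in $X_M$. The lift again has length $L$. Let $\nu_I$ be the resulting lift of $\mu_I$, and define $\nu_I*\psi$ on $X_M$ as in \eqref{eq:conv}.

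\begin{prop}\label{prop:main}
Let $I,r,\psi$ be as in Theorem \ref{thm:var}. Then
\[
\frac1h\sum_{\sigma}\|\nu_{\sigma I}*\psi\|^2\ll_\eps\frac{\exp(O(\sqrt{\log d}))}{L(1,\chi_d)} .
\]
\end{prop}

\subsection{Returns}

Let $\fx,\fs$ be ideals. A \emph{return} from $\fx$ to $\fs\fx$ is a $\bQ$-linear map $\gamma:K\to K$ with
\[
\det\gamma>0,\qquad\gamma\fx=\fs\fx,\qquad\gamma(\fm\fx)=\fm\fs\fx .
\]
Write $\gamma(x)=\alpha x+\beta\bar x$ with $\alpha,\beta\in K$. Then $\det\gamma=\N\alpha-\N\beta=\N\fs$. Put
\[
z=\sqrt d\,\alpha,\qquad n=\frac{d\,\N\beta}{\N\fs}=-\frac{\N z}{\N\fs}-d .
\]
An element $x\in K^\times$ acts on pairs by $(\fx,\gamma)\mapsto(x\fx,x\gamma x^{-1})$. This fixes $\alpha$ and multiplies $\beta$ by $x/\bar x$.

\begin{lem}\label{lem:mult}
Fix $\fs$, and suppose that $z$ comes from a return with $n\ne0$. Then $z\in\fs$ and $M\mid n$. Moreover there is an integer $u=u(\fs,z)\ge1$, with $u^2\mid d$ and $u^4\mid n$, such that:
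\begin{enumerate}
\item $z$ lies in a set of at most $2\tau(u)$ classes modulo $u\fs$, and this set depends only on $\fs$ and $u$;
\item up to the action of elements of positive norm, at most $2u\,\tau(n/M)^2$ pairs $(\fx,\gamma)$ give rise to $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The norm of $\beta$ is determined by $z$. By Hilbert's Theorem 90 we may therefore fix $\gamma$, whose stabilizer in $K^\times$ is $\bQ^\times$. For (2) it remains to show that at most $u\,\tau(n/M)^2$ ideals $\fx$, modulo $\bQ^\times$, admit $\gamma$ as a return. We count them locally.

Fix a prime $p$ and a generator $s$ of $\fs_p$. Put $\gamma_p=s^{-1}\gamma$, which has unit determinant, and put $\xi=(d+\sqrt d)/2$. Consider the tree of homothety classes of $\bZ_p$-lattices in $K_p$. For an endomorphism $T$, let $\Fix(T)$ be the subtree of $T$-stable classes. Every admissible $\fx_p$ lies in $\Fix(\xi)\cap\Fix(\gamma_p)$. The commutator $\xi\gamma-\gamma\xi$ is the map $x\mapsto\sqrt d\,\beta\bar x$. Hence
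\begin{equation}\label{eq:comm}
\det(\xi\gamma_p-\gamma_p\xi)\in n\,\bZ_p^\times .
\end{equation}

Let $j=j_p\ge0$ be maximal such that, on some lattice, both $\xi$ and $\gamma_p$ are scalar modulo $p^j$. Then $p^{2j}\mid d$. Write $\xi=a_1+p^j\xi_1$ and $\gamma_p=a+p^j\gamma_1$, where $a_1,a\in\bZ_p$ and $\xi_1,\gamma_1$ preserve that lattice. Put $\cT=\Fix(\xi_1)\cap\Fix(\gamma_1)$.

By maximality of $j$, at each vertex of $\cT$ one of $\xi_1,\gamma_1$ is non-scalar modulo $p$, and so fixes at most two lines. Thus $\cT$ is a path. If it contains $i$ consecutive edges, then $\xi_1$ and $\gamma_1$ are simultaneously triangular modulo $p^i$, and $p^i$ divides the determinant of their commutator. By \eqref{eq:comm}, $\cT$ has at most $v_p(n)-4j$ edges. In particular $p^{4j}\mid n$.

If a lattice $\Lambda$ is stable under $\xi$, then $\Lambda+\xi_1\Lambda$ is stable under $\xi_1$ and lies between $\Lambda$ and $p^{-j}\Lambda$. So $\Lambda$ is within distance $j$ of $\Fix(\xi_1)$. The same holds for $\gamma_p$ and $\gamma_1$. In a tree, the distance to the intersection of two intersecting subtrees is the larger of the two distances. Hence every admissible $\fx_p$ is within distance $j$ of $\cT$. A ball of radius $j\ge1$ has at most $3p^j$ vertices, and in that case $v_p(n)\ge4$. So there are at most $p^j(v_p(n)+1)^2$ admissible vertices.

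If $p\mid M$, then $j=0$ and $\{\fx_p,\fm\fx_p\}$ is an edge of $\cT$. Since $p$ splits, this edge determines the vertex $\fx_p$. So $p\mid n$, and there are at most $v_p(n)=v_p(n/M)+1$ admissible vertices. Multiplying over $p$ proves (2) with $u=\prod_pp^{j_p}$.

Finally, let $x\mapsto\alpha_1x+\beta_1\bar x$ be any endomorphism preserving an $\cO_p$-stable lattice. Composing it with multiplication by $y\in\cO_p$ and taking traces gives ${\rm Tr}(y\alpha_1)\in\bZ_p$. Thus $\sqrt d\,\alpha_1\in\cO_p$. Applying this to $\gamma_1$ gives
\[
s^{-1}z\in a\sqrt d+p^j\cO_p,\qquad\text{where}\quad a^2\equiv\det\gamma_p=\N\fs/\N s\pmod{p^j}.
\]
So $z\in\fs$. The congruence for $a$ has at most two solutions, or four if $p=2$. This proves (1).
\end{proof}

Since $M>1$ is coprime to $d$, the condition $M\mid n$ also shows that $z\ne0$.

\subsection{Counting returns}

Put $\rho=\min(|n|,|n+d|)/d$. For $S\subset\Pic^+(\cO)$ let
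\[
Z(w)=\sum_{\fs\in S}\ \sum_{\substack{z\in\fs/E\\ \rho\le w}}u\,\tau(n/M)^2 ,
\]
where the inner sum runs over those $z$ that come from a return with $n\ne0$.

\begin{lem}\label{lem:count}
If $d^{2\eps}/l(S)^2\le w\ll1$ and $l(S)\ge d^\eps$, then
\[
Z(w)\ll_\eps\exp\bigl(O(\sqrt{\log d})\bigr)\,\frac{l(S)\sqrt{wd}}{M}.
\]
\end{lem}

\begin{proof}
Put $R=J\sqrt{wd}$. As in \S\ref{sec:lattices}, each $z$ gives a vector $v\in\Lambda\cap\Omega_w$ with $\Lambda\in\cL(S)$ and $n=-Q(v)-d$. We have $0<|n|\ll d$, so $u\ll d^{1/4}$. Since $M\le d^{\kappa/2}$, any contribution $\lesssim Rd^{-\kappa}$ is acceptable.

\emph{Very small $w$.} Suppose that $\sqrt w<d^{-1/4+\eps/4}$. Then $J\ge d^\eps/\sqrt w>d^{1/4+3\eps/4}$, so $wd\le Rd^{-\eps/2}$. The ideal $z\fs^{-1}$ has norm $m=|n+d|$, and $u\le\Delta(m)$. By Lemma \ref{lem:lattices}(1),
\[
Z(w)\lesssim\sum_{n}\Delta(|n+d|)^2\le\sum_{k^2\mid d}k^2\,\#\{n:0<\rho\le w,\ k^2\mid4n\}\lesssim wd .
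\]
This is acceptable. From now on $\sqrt{wd}\ge d^{1/4+\eps/4}$.

\emph{Degenerate terms.} By Lemma \ref{lem:mult}(1) and \eqref{eq:points} with $q=u$, the contribution of a given $\Lambda$ and $u$ is
\[
\lesssim\sqrt{wd}\,\Bigl(\frac{\sqrt w}{u}+\frac1\lambda+d^{-\eps/4}\Bigr).
\]
There are $\lesssim1$ values of $u$. By Lemma \ref{lem:lattices}(2) and $J\ge d^\eps$, the last two terms contribute $\lesssim Rd^{-\eps/4}$ in total. The first term is acceptable if $w<d^{-2\kappa}$, or if $u>d^\kappa$. It is also acceptable for the lattices with $\lambda<d^{\eps/4}$, as there are $\lesssim d^{\eps/2}\le Jd^{-\eps/2}$ of them.

\emph{Main terms.} We may now assume that $w\ge d^{-2\kappa}$, $u\le d^\kappa$ and $\lambda\ge d^{\eps/4}$. For $q\le d^{4\kappa}$ the first term of \eqref{eq:points} dominates, because $\sqrt w\,\lambda\ge d^{4\kappa}$ and $w\sqrt d/q^2\ge d^{1/4}$. So every class modulo $q\Lambda$ has $O(w\sqrt d/q^2)$ points in $\Omega_w$.

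Let $\vartheta(q)$ be the proportion of $v\in\Lambda/q\Lambda$ with $q\mid Q(v)+d$. This function is multiplicative. Since $Q$ is primitive, it has a unit leading coefficient in a suitable $\bZ_p$-basis. A monic quadratic polynomial has at most $2p^{\lfloor k/2\rfloor}$ roots modulo $p^k$. For $p\mid M$, the form $Q$ is equivalent to $xy$ over $\bZ_p$ and $d$ is a unit. Therefore
\[
\vartheta(p^k)\le2p^{-\lceil k/2\rceil}\quad\text{for all }p,\qquad\vartheta(p^k)\le p^{-k}\quad\text{for }p\mid M .
\]

We use the inequality $u\,\tau(n/M)^2\le u^{3/2}+\tau(n/M)^6$. By Lemma \ref{lem:mult}(1) and $(u,M)=1$, the first term contributes for each $\Lambda$
\[
\ll\frac{w\sqrt d}{M}\sum_{u^2\mid d}\frac{\tau(u)}{u^{1/2}}\le\frac{w\sqrt d}{M}\prod_{p\mid d}\bigl(1+O(p^{-1/2})\bigr)\le\frac{w\sqrt d}{M}\exp\bigl(O(\sqrt{\log d})\bigr).
\]

For the second term we use an inequality of van der Corput and Landreau \cite{La}: for every $\theta>0$ there is $B$ such that each $m\ge1$ has a divisor $b\le m^\theta$ with $\tau(m)\ll_\theta\tau(b)^B$. (At most $2/\theta$ prime factors of $m$ exceed $m^{\theta/2}$, and the others can be grouped into at most $2/\theta+1$ factors of size at most $m^\theta$.) Apply it to $|n|/M$ with $\theta=\kappa/2$. The second term then contributes for each $\Lambda$
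\[
\ll_\eps w\sqrt d\sum_{b\le d^\kappa}\tau(b)^{6B}\vartheta(bM)\le\frac{w\sqrt d}M\prod_{p\le d}\bigl(1+O_\eps(p^{-1})\bigr)\ll_\eps\frac{w\sqrt d}{M}(\log d)^{O_\eps(1)} .
\]
Summing over the $J$ lattices and using $w\ll\sqrt w$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

For a compactly supported probability measure $\nu$ on $X_M$, unfolding gives
\[
\|\nu*\psi\|^2=D_M\iint\sum_{g:\,yg=y'}k(g)\,d\nu(y)\,d\nu(y'),\qquad k(g)=\int\psi(gg')\psi(g')\,dg' .
\]
Here $|k|\ll r^{-2}1_{B_{2r}}$. The elements $g$ carrying the lifted geodesic of $\fx$ at time $t$ to that of $\fs\fx$ at time $t'$ are exactly the $a_{-t}g_\gamma a_{t'}$, where $\gamma$ is a return and
\[
g_\gamma=(\N\fs)^{-1/2}\begin{pmatrix}\alpha&\bar\beta\\ \beta&\bar\alpha\end{pmatrix}.
\]
Summing over pairs of elements of $I$ and over $\sigma$, we get
\begin{equation}\label{eq:unfold}
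\frac1h\sum_\sigma\|\nu_{\sigma I}*\psi\|^2\ll\frac{D_M}{hL\,l(I)}\max_S\sum_{\fs\in S}\sum_{[\fx]}\sum_\gamma\frac1{r^2}\int_0^L\!\!\int_0^L1_{B_{2r}}(a_{-t}g_\gamma a_{t'})\,dt\,dt' ,
\end{equation}
where $S$ runs over the translates of $I$.

If $\beta=0$, then $\fs=\cO$ and $\gamma\in\pm E$. These returns contribute $O(hL/r)$ to the triple sum.

If $\beta\ne0$, then also $\alpha\ne0$, and $E\times E$ acts freely on these returns by composition on both sides. So we may sum over double cosets and integrate over $(t,t')\in\bR^2$. A double coset is given by $z$ modulo $E$ together with $\gamma$ modulo conjugation by $E$. As $[\fx]$ varies, the number of double cosets with a given $z$ is therefore the number bounded in Lemma \ref{lem:mult}(2).

To estimate the integral, write $a_{-t}g_\gamma a_{t'}=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then $BC=n/d$ and $AD=1+n/d$, and both have absolute value at least $1/d$. Membership in $B_{2r}$ forces $|n|\ll d$ and
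\[
(A-D)^2+(B+C)^2=A^2+B^2+C^2+D^2-2\ll r^2 .
\]
The variables $x=\frac12\log|A/D|$ and $x'=\frac12\log|B/C|$ are affine coordinates on the $(t,t')$-plane, with constant Jacobian. Since $|A-D|\ge2|AD|^{1/2}|\sinh x|$, the variable $x$ is confined to a set of measure
\[
\ll\log\bigl(1+r|AD|^{-1/2}\bigr)\ll\frac{r\log d}{r+|AD|^{1/2}} .
\]
The same holds for $x'$, with $BC$ in place of $AD$. One of $|AD|$ and $|BC|$ is at least $\frac12$, and the smaller one is $\rho$. Hence $r^{-2}$ times the integral is $\ll(\log d)^2/(r+\sqrt\rho)$.

Split the range of $\rho$ dyadically, at the points $w=2^ir^2\ll1$. By Lemma \ref{lem:count}, the returns with $\beta\ne0$ contribute
\[
\ll(\log d)^2\sum_ww^{-1/2}Z(w)\ll_\eps\exp\bigl(O(\sqrt{\log d})\bigr)\frac{l(I)\sqrt d}M .
\]
We have $D_M\ll M\log d$. So the right side of \eqref{eq:unfold} is
\[
\ll_\eps\frac{M\log d}{r\,l(I)}+\exp\bigl(O(\sqrt{\log d})\bigr)\frac{\sqrt d}{hL}.
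\]
The first term is $O_\eps(1)$, because $r\,l(I)\ge d^\eps$. The proposition follows from Fact \ref{fact} and $L(1,\chi_d)\ll\log d$. \qed

\section{Proof of Theorems \ref{thm:sub} and \ref{thm:var}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $\omega=\lfloor\eps\log d/(800\log\log d)\rfloor$, and let $M$ be a product of $\omega$ distinct primes from the set in \eqref{eq:split}. Then $1<M\le d^{\eps/40}$, so Proposition \ref{prop:main} applies.

For $m\mid M$ put $\fm_m=\fm+m\cO$. Since $\fm\fx+m\fx=\fm_m\fx$, the map $\pi_m$ sends the lifted geodesic of $\fx$ to the geodesic of $\fm_m\fx$. It commutes with the action of $G$, so
\[
(\pi_m)_*(\nu_{\sigma I}*\psi)=\mu_{[\fm_m]\sigma I}*\psi .
\]
Lemma \ref{lem:hecke} now gives
\[
\sum_{m\mid M}\Var([\fm_m]\sigma I,\psi)\le(3/2)^\omega\,\|\nu_{\sigma I}*\psi\|^2 .
\]
Average over $\sigma$. Each of the $2^\omega$ terms on the left then gives the same quantity. By Proposition \ref{prop:main} and $L(1,\chi_d)\gg(\log d)^{-2}$,
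\[
\frac1h\sum_\sigma\Var(\sigma I,\psi)\ll_\eps(3/4)^\omega\exp\bigl(O(\sqrt{\log d})\bigr)\ll_\eps\delta(d)^{c\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
The function $f-\mu_X(f)$ is a smooth vector in $L^2_0(X)$. By the theorem of Dixmier and Malliavin \cite{DM}, it is a finite sum of functions
\[
x\mapsto\int f_i(xg)\psi^{(i)}(g)\,dg,
\]
where $f_i\in L_0^2(X)$ and $\psi^{(i)}$ is smooth and supported in $B_1$. Taking real and imaginary parts and rescaling, we may assume that $\psi^{(i)}$ is real and $|\psi^{(i)}|\le\psi_1$. By \eqref{eq:conv} and the Cauchy--Schwarz inequality,
\[
|\mu_{\phi}(f)-\mu_X(f)|^2\ll_f\sum_i\Var(\{\phi\},\psi^{(i)})\qquad(\phi\in\cG_d).
\]
Since $L\ge d^\eps$, Theorem \ref{thm:var} applies to a single geodesic with $r=1$. Therefore
\[
|\mu_I(f)-\mu_X(f)|^2\le\frac{\varphi(I)}{h}\sum_{\phi\in\cG_d}|\mu_\phi(f)-\mu_X(f)|^2\ll_{f,\eps}\varphi(I)\,\delta(d)^{c\eps}.\qedhere
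\]
\end{proof}

\section{Large subcollections are not low-lying}\label{sec:low}

We show that almost every class contains a product $\fp\fq$ of two primes with small norm. The sum over $\fq$ is controlled by counting, and the sum over $\fp$ provides the power saving.

\begin{proof}[Proof of Theorem \ref{thm:low}]
We may assume that $Y^2/L\le d^{-\eta}$, since otherwise the bound is trivial. Put
\[
P=\frac{L^{1/2}}{4Y},\qquad N=\frac{\sqrt d}{L^{1/2}} .
\]
Then $P\gg d^{\eta/2}$, and $N\gg d^{1/5}$ by Fact \ref{fact}. So \eqref{eq:pnt} gives $\theta_P(1)\asymp P$ and $\theta_N(1)\asymp N$.

Suppose that a class $\sigma$ contains an integral ideal $\fa$ with $\N\fa\le PN=\sqrt d/(4Y)$. The rescaled lattice of $\fa^{-1}$ contains the image of $1$, whose coordinates have product $\N\fa/\sqrt d\le1/(4Y)$. At some time of the flow this vector has squared length at most $1/(2Y)$. So the geodesic $\sigma^{-1}$ reaches height $2Y$. It is therefore enough to bound the number $h_0$ of classes $\sigma$ for which
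\[
W(\sigma)=\sum_{\substack{\N\fp\le P,\ \N\fq\le N\\ [\fp\fq]=\sigma}}\log\N\fp\,\log\N\fq
\]
vanishes. As in \eqref{eq:pnt}, the primes are coprime to $d$.

The mean of $W$ is $\theta_P(1)\theta_N(1)/h\asymp PN/h$. By Parseval's identity and \eqref{eq:pnt},
\[
h_0\Bigl(\frac{PN}h\Bigr)^2\ll\frac1h\sum_{\chi\ne1}|\theta_P(\chi)|^2|\theta_N(\chi)|^2\lesssim P^{7/4}\cdot\frac1h\sum_\chi|\theta_N(\chi)|^2 .
\]
Up to logarithms, the last average counts pairs $\fq_1,\fq_2$ of norm at most $N$ in the same class. For such a pair, $\fq_1\bar\fq_2=(z)$ with $z\in\cO$ and $0<|\N z|\le N^2$, and $z$ determines the pair up to two choices.

Apply \S\ref{sec:lattices} with $S$ the trivial class, so that $J\asymp L$. Each $z$ modulo $E$ gives a non-zero vector of length $O(N)$ in some $\Lambda\in\cL(S)$. One such lattice has $O(N^2/\sqrt d+N/\lambda)$ of these vectors. By Lemma \ref{lem:lattices}(2),
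\[
\frac1h\sum_\chi|\theta_N(\chi)|^2\lesssim\frac{LN^2}{\sqrt d}+NL^{1/2}=2\sqrt d .
\]
Combining these bounds with Fact \ref{fact}, we obtain
\[
\frac{h_0}h\lesssim P^{-1/4}\,\frac{h\sqrt d}{N^2}=P^{-1/4}\,\frac{hL}{\sqrt d}\lesssim\bigl(Y^2/L\bigr)^{1/8}.
\]
For the last assertion of the theorem, fix $Y$ and take $\eta<\eps/72$.
\end{proof}

\end{document}
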